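# Depth-Optimal Activation-Selection Neural Networks for Degenerate and Crossing Hamiltonian Eigenvalues

Claude

*Autonomous unpublished manuscript*

# Abstract

The ordered eigenvalues of a parameter-dependent Hamiltonian lose smoothness at level crossings, which slows the convergence of polynomial fits. Kharin and Sheberstov recently fitted such eigenvalues with activation-selection networks (ASNs) built from the library $\{0,x,x^2\}$, and found no accuracy advantage over least squares in a fixed basis. Here, we determine the accuracy that this architecture can reach. We construct an explicit ASN that returns all ordered eigenvalues of every $n\times n$ Hermitian matrix of norm at most one, with maximum error $\varepsilon$ and no assumption on spectral gaps. Its width is polynomial in $n$ and independent of $\varepsilon$, and its depth is $\log_2(n/\varepsilon)+O(\log\log n)$. We prove that no ASN, however wide, can have depth below $\log_2(n/\varepsilon)-O(1)$. For the three-site spin chain of zero-quantum nuclear magnetic resonance, $O(\log(1/\varepsilon))$ weights suffice. Polynomial regression needs at least of order $\varepsilon^{-1/3}$ basis functions for the same problem, even with a radial feature. A power-law lower bound also holds for every predefined basis when the position of a crossing is unknown. The ASN therefore has an exponential advantage in size at high accuracy. All results are analytical and concern explicitly assigned weights rather than training.

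# I. Introduction

Neural networks can approximate any continuous function on a compact domain [1], but this says little about the size needed for a given physical quantity. Hamiltonian eigenvalues are a demanding example. They are analytic while they remain isolated, and develop cusps and cones where levels meet. Convergence results for polynomial surrogates therefore usually assume that a level, or a cluster of levels, stays separated from the rest of the spectrum [2].

Kharin and Sheberstov [3] introduced the activation-selection network (ASN), in which each node selects a function from $\{0,x,x^2\}$. They applied it to spin chains that describe methylene protons in zero-quantum nuclear magnetic resonance (NMR) [4]. For three and four sites, they obtained quadratic expressions with root-mean-square errors (RMSEs) of $1.79\times10^{-2}$ and $7.9\times10^{-3}$. Least squares in a fixed quadratic basis was slightly more accurate in both cases. They observed that depth $L$ permits degree $2^L$, but did not establish a convergence rate or an advantage over a predefined basis.

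Several related results are known. Composite polynomials approximate the absolute value and other prescribed scalar cusps exponentially fast in the number of parameters [5,6]. Kratsios et al. [7] compile power iteration into a network, which gives the dominant eigenvalue under a gap assumption. Density-matrix purification obtains spectral projectors by polynomial recursions whose length depends on a gap [8]. For an explicit list of numbers, order statistics can be found by making all comparisons in parallel and counting the outcomes [9]. Mazzone et al. [10] implement this idea with polynomial comparators, rank indicators and a final division. Their Chebyshev comparators have logarithmic depth, but their operation count grows as a power of the degree, and their correctness proofs assume ideal comparisons.

Here, we obtain the optimal depth for the whole ordered spectrum, uniformly through degeneracies of any multiplicity, at a width that does not grow with the accuracy. To our knowledge, this has not been shown before. We take the counting idea from Refs. [9,10] and apply it to unknown eigenvalues through partial traces. We combine it with a comparator that gains one bit per layer, a normalization for degenerate clusters, and a staged readout. We then prove a lower bound that matches in both $n$ and $\varepsilon$, and compare the ASN with fixed bases on the spin-chain problem.

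# II. Activation-selection framework and optimal depth

An ASN layer maps its inputs $x_i$ to

$$y_j=\sum_i w_{ji}\,\phi_i(x_i)+b_j, \tag{1}$$

where each $\phi_i$ is one of $0,x,x^2$ or a convex mixture of them [3]. The depth is the number of layers, and the width is the largest number of nodes in a layer.

The inputs are the $n^2$ real coordinates of a dimensionless Hermitian matrix $H$. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$, and $\|H\|$ is its operator norm. We call a network *$\varepsilon$-accurate* if its $k$th output is within $\varepsilon$ of $\lambda_k$ for every $k$ and every $H$ with $\|H\|\le1$.

**Theorem 1.** There is an absolute constant $C$ such that the following hold for all $n\ge2$ and $0<\varepsilon\le1/6$.

(a) There is an explicit $\varepsilon$-accurate ASN, with rational weights and a single library function at each node, of width at most $Cn^6$ and depth

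$$L\le\log_2(n/\varepsilon)+C\log_2\log_2(4n). \tag{2}$$

(b) Every $\varepsilon$-accurate ASN, of any width and with any mixtures, has depth

$$L\ge\log_2(n/\varepsilon)-C. \tag{3}$$

It also has at least $\log_2(n/\varepsilon)-C$ nodes with a quadratic component.

At fixed $n$, the depth in (a) is thus optimal up to an additive constant. The number of weights, $O(\log(1/\varepsilon))$, is optimal up to a constant factor.

Part (a) also covers any Hamiltonian $H(\mathbf r)$ that is affine in its parameters and satisfies $\|H(\mathbf r)\|\le\Lambda$. The map $\mathbf r\mapsto H(\mathbf r)/\Lambda$ is absorbed into the first layer, and the error becomes $\Lambda\varepsilon$.

Section III describes the construction, and Appendices A–C prove its properties. Part (b) is proved in Appendix D.

# III. Construction of the network

One layer can multiply two numbers or two matrices. We call this one *step*; the counting rules are given in Methods.

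## A. A comparator that gains one bit per layer

Starting from $y_0=x^2$ and $q_0=g_0=x$, define

$$y_{j+1}=4y_j(1-y_j),\qquad q_{j+1}=2q_j(1-y_j),\qquad g_{j+1}=g_j+q_{j+1}. \tag{4}$$

The first equation is the logistic map, whose trigonometric solution is classical [11]. The polynomial $g_m$ is available after $m+1$ steps. For $x=\sin\theta\neq0$,

$$g_m(x)=\sum_{j=0}^{m}\frac{\sin^2(2^j\theta)}{2^j\sin\theta}. \tag{5}$$

Every term has the sign of $x$, and only the terms with $2^j|x|$ near one are appreciable. A short Newton–Schulz iteration [12] then turns $g_m$ into a switch.

**Lemma 1.** Let $m\ge0$ be an integer, let $0<\eta\le1/16$, and put $t(\eta)=\lceil\log_2(3600\ln(1/\eta))\rceil$. In $2t(\eta)$ steps of constant width, $g_m$ can be converted into a polynomial $\sigma_{m,\eta}:[-1,1]\to[0,1]$ with

$$\sigma_{m,\eta}(x)\le\eta\quad\text{for }x\le2^{-m}/16,\qquad \sigma_{m,\eta}(x)\ge1-\eta\quad\text{for }x\ge2^{-m}. \tag{6}$$

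Resolving a difference $\delta$ therefore costs $\log_2(1/\delta)+O(1)$ layers at fixed $\eta$. The cubic Newton–Schulz iteration alone needs about $3.4\log_2(1/\delta)$ layers, or about $1.45\log_2(1/\delta)$ with the rescaling of Ref. [13].

## B. Spectral windows from partial traces

Put

$$\ell=\lceil\log_2n\rceil,\qquad\gamma=\frac1{8n},\qquad x_i=\frac{\lambda_i}{2},\qquad X=\tfrac12(I\otimes H-H\otimes I). \tag{7}$$

In an orthonormal eigenbasis $|i\rangle$ of $H$, the operator $X$ has eigenvalue $x_j-x_i\in[-1,1]$ on $|i\rangle\otimes|j\rangle$. One matrix polynomial of $X$ therefore compares all pairs of levels. The partial traces

$$U_m^{+}=\operatorname{Tr}_2\sigma_{m,\gamma}(X),\qquad U_m^{-}=\operatorname{Tr}_1\sigma_{m,\gamma}(X) \tag{8}$$

are diagonal in this basis, with entries

$$u_i^{\pm}=\sum_{j}\sigma_{m,\gamma}\big(\pm(x_j-x_i)\big)\in[0,n]. \tag{9}$$

These entries approximately count the levels clearly above and clearly below level $i$. The eigenbasis is used only in the analysis and is never computed. All $n\times n$ matrices defined below are diagonal in it.

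Fix a target index $k$ and write $d_i=|x_i-x_k|$. Define the window

$$W_{m,\eta}=\sigma_{\ell+2,\eta}\!\left(\frac{(k-\frac12)I-U_m^+}{n}\right)\sigma_{\ell+2,\eta}\!\left(\frac{(n-k+\frac12)I-U_m^-}{n}\right). \tag{10}$$

**Lemma 2.** The entries $w_i$ of $W_{m,\eta}$ lie in $[0,1]$. With $\delta=2^{-m}$, they satisfy $w_i\ge1-2\eta$ if $d_i\le\delta/16$, and $w_i\le\eta$ if $d_i\ge\delta$.

Levels at intermediate distances may receive any weight. They are already close to the target, so no gap is required.

## C. Normalization of degenerate clusters

A window can contain anywhere from one to $n$ levels. Dividing by its trace afterwards would add a multiple of $\log n$ to the depth. We avoid this by weighting each level with the inverse of its local level density, computed in parallel with the window.

Let $h=\lceil\log_2(16\ell)\rceil$. Apply $\ell+1$ steps of the reciprocal iteration, Eq. (19), with $a=1/2$ and $b=n$, to

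$$nI-U_{m+h}^+-U_{m+h}^-. \tag{11}$$

Call the result $K_m$ and its entries $K_{m,i}$.

**Lemma 3.** The entries satisfy $0<K_{m,i}\le2$. Let $\delta=2^{-m}$. Suppose that numbers $v_i\in[0,1]$ satisfy $v_i\ge1/2$ for $d_i\le\delta/16$, and $v_i\le1/(2n)$ for $d_i\ge\delta$. Then

$$\frac1{16}\le\sum_iK_{m,i}v_i\le2^{h+7}. \tag{12}$$

The remaining division thus involves a range of only $O(\log n)$.

## D. Staged readout

A single window would have to suppress distant levels to order $\varepsilon$, which costs a further $\log\log(1/\varepsilon)$ layers. Instead, we refine the estimate in stages while Eq. (4) continues to run on $X$. Each stage adds half as many bits as the one before it, so the last stage is short.

Let $M=\lceil\log_2(11/\varepsilon)\rceil$ and $B=B_0\ell$, where the absolute integer $B_0$ is fixed in Appendix C. Let $S$ be the least positive integer with $(2^S-1)B\ge M$. Put $m_0=0$ and, for $s=1,\dots,S$,

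$$m_s=M-(2^{S-s}-1)B,\qquad b_s=2^{S-s}B,\qquad\eta_s=\frac{2^{-b_s}}{8n}. \tag{13}$$

Starting from $V_0=I$ and $\mu_0=0$, stage $s$ computes

$$V_s=V_{s-1}W_{m_s,\eta_s},\qquad Y_s=K_{m_s}V_s,\qquad T_s=\operatorname{Tr}Y_s, \tag{14}$$

$$\mu_s=\mu_{s-1}+\tau_s\big[\operatorname{Tr}(Y_sH)-T_s\mu_{s-1}\big]. \tag{15}$$

Here, $\tau_s$ is the reciprocal of $T_s$ to relative accuracy $\eta_s$, obtained from Eq. (19) on the interval in Eq. (12). Equations (10), (14) and (15) run in parallel for all $k$, and the $k$th output is $\mu_S$. Appendix C shows that

$$|\mu_s-\lambda_k|\le11\cdot2^{-m_s}, \tag{16}$$

and that each stage ends before the next one begins.

# IV. Spin-chain eigenenergies and fixed-basis baselines

## A. Three-site spin chain

Let $r_i=\Delta J_i/J_{intra}$ be the coupling ratios of Ref. [3]. In units of $J_{intra}$, the three-site block studied there is

$$H(r_1,r_2)=-\frac54I+\frac12\begin{pmatrix}0&r_1&0&r_2\\r_1&0&r_2&0\\0&r_2&0&r_1\\r_2&0&r_1&4\end{pmatrix}. \tag{17}$$

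Three of its levels meet at the origin. The most accurate global baseline in Ref. [3] is a quadratic fit supplemented by the radial feature $\rho=\sqrt{r_1^2+r_2^2}$. We compare the ASN with the extension of that baseline to arbitrary degree.

**Proposition 1.** There are constants $c,C,w_0>0$ with the following properties.

(a) On $[-2,2]^2$, the smallest maximum error of an ASN of depth at most $L$ and width at most $w_0$ lies between $c\,2^{-L}$ and $C\,2^{-L}$. The lower bound holds at any width.

(b) On the training domain $[0,2]^2$ of Ref. [3], every polynomial in $r_1,r_2,\rho$ of total degree at most $D\ge1$ approximates $\lambda_3$ with RMSE at least $cD^{-6}$.

The proof is in Appendix E. A complete basis of degree $D$ has at least $D^2/4$ elements, even after the symmetry $r_1\leftrightarrow r_2$ is imposed. Reaching RMSE $\varepsilon$ therefore takes at least a constant times $\varepsilon^{-1/3}$ basis functions. The ASN reaches maximum error $\varepsilon$ with $O(\log(1/\varepsilon))$ weights, and it needs neither the radial feature nor reflection between quadrants.

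## B. Arbitrary predefined bases

A basis tailored to one Hamiltonian could simply contain its eigenvalues. A general comparison must therefore require the basis to serve a class of problems. Consider $H_a(r)=\operatorname{diag}(r-a,\,a-r)$ for $r\in[0,1]$, where the crossing position $a\in[0,1]$ is not known when the basis is chosen.

**Proposition 2.** Fix any $F$ functions in $L^2[0,1]$, and fit $\lambda_1=|r-a|$ by least squares separately for each $a$. The mean-squared error, averaged uniformly over $a$, is at least $4/[3\pi^4(F+3)^3]$.

This is a classical $n$-width argument [14], included in Appendix E for completeness. Every predefined basis thus needs at least of order $\varepsilon^{-2/3}$ functions. The ASN of Theorem 1 needs $O(\log(1/\varepsilon))$ weights, and only its first-layer biases depend on $a$.

## C. Chains of arbitrary length

In terms of Pauli operators, the $N$-site Hamiltonian of Ref. [3] is

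$$\frac{\hat H}{J_{intra}}=-\frac N4+\frac12\sum_{i=1}^N\hat\sigma_i^z+\frac12\sum_{i=1}^{N-1}r_i\,\hat\sigma_i^x\hat\sigma_{i+1}^x. \tag{18}$$

This is an open transverse-field Ising chain, whose free-fermion solution is well known [15,16]. Its $2^N$ eigenvalues are $-N/4+\frac12\sum_j(\pm\omega_j)$. The $\omega_j$ are the singular values of the $N\times N$ bidiagonal matrix $G$ with $G_{ii}=1$ and $G_{i,i+1}=r_i$. For $N=3$ and $4$, this solution already gives the benchmark energies in radicals. Theorem 1 provides polynomial approximations for every $N$.

**Corollary 1.** Let $N\ge2$, $|r_i|\le R$ and $0<\varepsilon\le1/6$. There is an ASN with hidden width $O(N^6)$ and depth $\log_2[N^2(1+R)/\varepsilon]+O(\log\log(8N))$ that gives all $2^N$ levels of Eq. (18), labelled by their sign patterns, to within $\varepsilon$.

*Proof.* The $\omega_j$ are the $N$ largest eigenvalues of $\begin{pmatrix}0&G\\G^{T}&0\end{pmatrix}$, whose norm is at most $1+R$. Rescale this matrix and apply Theorem 1(a) with $n=2N$ and tolerance $2\varepsilon/[N(1+R)]$. Each $\omega_j$ then has error at most $2\varepsilon/N$. The signed sums are formed by the last linear map. ∎

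# V. Practical considerations and limitations

The weights are assigned analytically, and exact arithmetic is assumed. We do not show that gradient training finds them, and we report no numerical experiments.

The constants are large and have not been optimized. For $n=4$, the network multiplies $16\times16$ matrices, and a single amplification in Lemma 1 takes at least 28 layers. We do not claim to improve on the small networks of Ref. [3] at equal size. Their comparison with least squares stands at that size, and our separation applies as the tolerance decreases. The compact description of our approximation is the recurrence itself, since its expanded polynomial is very long.

The separation comes from degeneracies. We claim none for branches that are analytic throughout the domain. The width is polynomial in the matrix dimension, so the efficiency of Corollary 1 relies on the free-fermion structure. Whether the $\log\log n$ term in Eq. (2) can be removed remains open.

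# VI. Conclusions

With the unchanged library $\{0,x,x^2\}$, an ASN can approximate the complete ordered spectrum of any bounded Hermitian matrix, including at crossings and multiple degeneracies. The least depth for error $\varepsilon$ is $\log_2(n/\varepsilon)$ up to an additive $O(\log\log n)$, and this depth is attained at a width independent of $\varepsilon$.

For the three-site benchmark, the error halves with each added layer, up to a constant factor, and no ASN converges faster on the full coupling square. Polynomial regression converges only algebraically, with or without the radial feature. The equal performance observed in Ref. [3] is therefore a property of shallow networks and does not persist at high accuracy.

# VII. Methods

## A. Counting layers and nodes

The first layer uses identity activations and forms affine combinations of the inputs. Each later layer is one step. In one step, any number of available pairs can be multiplied using $ab=[(a+b)^2-(a-b)^2]/4$, as in Ref. [3]. Any available value can also be carried forward by an identity node. Affine operations, including traces and partial traces, are absorbed into the linear maps.

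Complex entries are stored as pairs of real numbers. A product of $p\times p$ matrices takes one step and $O(p^3)$ nodes. A scalar polynomial recursion can therefore be run on a Hermitian matrix in the same number of steps, and it acts separately on each eigenvalue.

## B. Reciprocal iteration

For $z\in[a,b]$ with $a>0$, we use the standard iteration

$$\tau^{(0)}=\frac1b,\qquad e_0=1-\frac zb,\qquad\tau^{(j+1)}=\tau^{(j)}(1+e_j),\qquad e_{j+1}=e_j^2. \tag{19}$$

By induction, $1-z\tau^{(j)}=e_0^{2^j}\in[0,\exp(-2^ja/b)]$. Hence $1-\eta\le z\tau\le1$ after $\lceil\log_2((b/a)\ln(1/\eta))\rceil$ steps.

## C. Published inequalities

Let $p$ be a real polynomial of degree at most $D\ge1$, and let $c_1,c_2>0$ denote absolute constants. We use four results.

1. **Bernstein's lower bound** [17]: $\max_{[-1,1]}\big|p(\xi)-|\xi|\big|\ge c_1/D$.
2. **Bernstein's growth bound** [18]: if $|p|\le1$ on $[-1,1]$, then $|p(\xi)|\le(|\xi|+\sqrt{1+|\xi|^2})^D\le e^{D|\xi|}$ for all complex $\xi$.
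3. **Markov's inequality** [18]: $\max_{[0,a]}|p'|\le(2D^2/a)\max_{[0,a]}|p|$.
4. **Paturi's theorem** [19]: for odd $q$, a real polynomial that is within $1/3$ of the majority function $\operatorname{Maj}(z)=\operatorname{sgn}\sum_iz_i$ on $\{-1,1\}^q$ has degree at least $c_2q$.

# Appendices

## Appendix A: Proof of Lemma 1

For $x=\sin\theta\ne0$, induction in Eq. (4) gives $y_j=\sin^2(2^j\theta)$ and $q_j=y_j/(2^jx)$. This proves Eq. (5). The polynomial $g_m$ is odd, so let $0<x\le1$ and $\theta=\arcsin x$.

Since $|\sin(2^j\theta)|\le\min(1,2^jx)$,

$$0\le q_j\le\min\big(2^jx,\ (2^jx)^{-1}\big).$$

Summing the geometric series on either side of $2^jx=1$ gives $0\le g_m\le4$. Summing only the first bound gives $g_m\le2^{m+1}x$.

Now suppose $x\ge2^{-m}$. Let $j\ge0$ be the least integer with $\psi=2^j\theta\ge1$. Then $j\le m$ and $1\le\psi<2$, so

$$g_m\ge q_j\ge\frac{\sin^2\psi}{\psi}\ge\frac{\sin^21}{2}>\frac13.$$

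Put $z=(g_m-\frac14)/5$, which lies in $[-1,1]$ for all $x\in[-1,1]$. The bounds above give $z\le-1/40$ for $x\le2^{-m}/16$, and $z\ge1/60$ for $x\ge2^{-m}$.

The map $f(z)=z(3-z^2)/2$ takes two steps, maps $[-1,1]$ into itself and preserves signs. It satisfies

$$1-f(z)^2=(1-z^2)^2(1-z^2/4)\le(1-z^2)^2.$$

For $|z|\ge1/60$, its iterate of order $t=t(\eta)$ therefore obeys

$$1-|f^{\circ t}(z)|\le1-f^{\circ t}(z)^2\le\exp(-2^t/3600)\le\eta.$$

The polynomial $\sigma_{m,\eta}=[1+f^{\circ t}(z)]/2$ has the required properties. ∎

## Appendix B: Windows and cluster normalization

**Proof of Lemma 2.** Both arguments in Eq. (10) have spectrum in $[-1,1]$, so $w_i\in[0,1]$.

Suppose $d_i\le\delta/16$. For $j\ge k$, we have $x_j-x_i\le\delta/16$, so the corresponding terms of $u_i^+$ are at most $\gamma$. Thus $u_i^+\le k-1+\frac18$. Using $j\le k$ in the same way gives $u_i^-\le n-k+\frac18$. Both arguments in Eq. (10) are then at least $3/(8n)\ge2^{-(\ell+2)}$, and $w_i\ge(1-\eta)^2\ge1-2\eta$.

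If $x_i\le x_k-\delta$, each $j\le k$ contributes at least $1-\gamma$ to $u_i^+$. Then $u_i^+\ge k-\frac18$, and the first argument is negative. If $x_i\ge x_k+\delta$, then $u_i^-\ge n-k+\frac78$, and the second argument is negative. In either case $w_i\le\eta$. ∎

**Proof of Lemma 3.** Put $\delta'=2^{-m-h}$, so that $\ell\delta'\le\delta/16$. Let $\nu_i(r)\ge1$ be the number of indices $j$ with $|x_j-x_i|\le r$. The entries of Eq. (11) are

$$z_i=\sum_j\kappa(x_j-x_i),\qquad\kappa(x)=1-\sigma_{m+h,\gamma}(x)-\sigma_{m+h,\gamma}(-x).$$

By Lemma 1, $-\gamma\le\kappa\le1$ on $[-1,1]$. Moreover, $\kappa\ge1-2\gamma$ for $|x|\le\delta'/16$, and $\kappa\le\gamma$ for $|x|\ge\delta'$. Hence

$$\nu_i(\delta'/16)-\tfrac14\le z_i\le\min\big(n,\ \nu_i(\delta')+\tfrac18\big).$$

In particular, $z_i\in[\frac12,n]$. After $\ell+1$ steps, Eq. (19) gives $\frac12\le z_iK_{m,i}\le1$, and therefore

$$\frac1{4\nu_i(\delta')}\le K_{m,i}\le\frac2{\nu_i(\delta'/16)}\le2. \tag{B1}$$

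For the upper bound in Eq. (12), cut $(x_k-\delta,x_k+\delta)$ into $2^{h+5}$ cells of length $\delta'/16$. By Eq. (B1), the levels in one cell contribute at most 2 in total. The levels outside the interval contribute at most $n\cdot2/(2n)=1$. The sum is at most $2^{h+6}+1\le2^{h+7}$.

For the lower bound, we use the familiar ball-growing argument. Some $j\in\{0,\dots,\ell-1\}$ satisfies

$$\nu_k((j+1)\delta')\le2\nu_k(j\delta'),$$

because otherwise $\nu_k(\ell\delta')>2^\ell\ge n$. Consider the $\nu_k(j\delta')$ indices with $d_i\le j\delta'$. Each has $v_i\ge\frac12$ and $\nu_i(\delta')\le\nu_k((j+1)\delta')\le2\nu_k(j\delta')$. By Eq. (B1), each contributes at least $1/[16\nu_k(j\delta')]$, so together they contribute at least $1/16$. ∎

## Appendix C: Proof of Theorem 1(a)

**Accuracy.** Put $\delta_s=2^{-m_s}$. The choice of $S$ gives $0<m_1\le b_1$, and $m_s-m_{s-1}=b_s$ for $s\ge2$. Consequently,

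$$\eta_s\delta_{s-1}\le\frac{\delta_s}{8n},\qquad\sum_s\eta_s\le\frac1{8n}. \tag{C1}$$

Let $v_{s,i}\in[0,1]$ be the entries of $V_s$. If $d_i\le\delta_s/16$, the lower bound of Lemma 2 applies to every window up to stage $s$, so $v_{s,i}\ge1-2\sum_{s'}\eta_{s'}\ge\frac12$. If $d_i\ge\delta_s$, then $v_{s,i}\le\eta_s\le1/(2n)$. Lemma 3 thus places $T_s$ in $[\frac1{16},2^{h+7}]$, and $1-\eta_s\le\tau_sT_s\le1$.

We next show by induction that $v_{s,i}d_i\le\delta_s$ for all $i$. This holds for $s=0$ because $d_i\le1$. At stage $s$, it is immediate when $d_i<\delta_s$. When $d_i\ge\delta_s$,

$$v_{s,i}d_i\le\eta_sv_{s-1,i}d_i\le\eta_s\delta_{s-1}\le\frac{\delta_s}{8n}.$$

Splitting the sum into these two cases, and using $K_{m_s,i}\le2$ and $T_s\ge1/16$, gives

$$\sum_iK_{m_s,i}v_{s,i}d_i\le\delta_sT_s+\frac{\delta_s}4\le5\delta_sT_s. \tag{C2}$$

Equation (15) can be rewritten as

$$\mu_s-\lambda_k=(1-\tau_sT_s)(\mu_{s-1}-\lambda_k)+\tau_s\sum_iK_{m_s,i}v_{s,i}(\lambda_i-\lambda_k).$$

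Since $|\lambda_i-\lambda_k|=2d_i$, Eq. (C2) yields

$$|\mu_s-\lambda_k|\le\eta_s|\mu_{s-1}-\lambda_k|+10\delta_s.$$

Initially $|\mu_0-\lambda_k|\le1$. If Eq. (16) holds at stage $s-1$, then by Eq. (C1) the first term is at most $11\delta_s/(8n)<\delta_s$. This proves Eq. (16). The final error is at most $11\cdot2^{-M}\le\varepsilon$.

**Depth.** Run Eq. (4) once on $X$, up to index $M+h$, and carry $H$ alongside it. Stage $s$ begins after step $m_s+1$, when $g_{m_s}(X)$ becomes available. The two branches of the stage run in parallel:

- The window $W_{m_s,\eta_s}$ takes $2t(\gamma)+(\ell+3)+2t(\eta_s)+1$ steps.
- The matrix $K_{m_s}$ takes $h+2t(\gamma)+(\ell+1)$ steps, including the wait for $g_{m_s+h}(X)$.

Equations (14) and (15) then take at most $4+\lceil h+11+\log_2\ln(1/\eta_s)\rceil$ steps.

We have $h=O(\log(\ell+1))$, $\ln(1/\gamma)\le\ell+3$ and $\ln(1/\eta_s)\le b_s+\ell+3$. The whole stage therefore takes at most

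$$\ell+A\log_2(b_s+\ell) \tag{C3}$$

steps, where $A$ is an absolute constant that does not depend on $B_0$.

Choose $B_0\ge2$ so that $A\log_2(3b)\le b/2$ for all $b\ge B_0$. For $s<S$, we have $b_s=2b_{s+1}$ and $b_{s+1}\ge B_0\ell$. Expression (C3) is then at most

$$\frac{b_{s+1}}2+A\log_2(3b_{s+1})\le b_{s+1}=m_{s+1}-m_s.$$

Each stage thus delivers $V_s$ and $\mu_s$ by the time the next one begins. The last stage has $m_S=M$ and $b_S=B_0\ell$. Including the first layer, the total depth is at most

$$M+2+\ell+A\log_2\big((B_0+1)\ell\big),$$

which gives Eq. (2).

**Width.** At any step, only Eq. (4) and one stage are active. They require $O(1)$ products of $n^2\times n^2$ matrices, shared by all $k$, and $O(1)$ products of $n\times n$ matrices for each $k$. The width is $O(n^6+n^4)$. All constants in the recurrences are rational. ∎

## Appendix D: Proof of Theorem 1(b)

Let $D$ be the largest total degree of an output of an $\varepsilon$-accurate ASN. Constant outputs cannot be $\varepsilon$-accurate, so $D\ge1$. A layer at most doubles the degree, and it can raise the degree only if it contains a quadratic node. It therefore suffices to prove $D\ge cn/\varepsilon$ for an absolute $c>0$.

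For $H=\operatorname{diag}(\xi,-\xi,-1,\dots,-1)$ with $|\xi|\le1$, we have $\lambda_1=|\xi|$. Bernstein's lower bound gives

$$D\varepsilon\ge c_1. \tag{D1}$$

To obtain the factor $n$, let $q$ be the largest odd integer not exceeding $n$. Take $H$ diagonal with entries $\zeta\in[-1,1]^q$, followed by $-1$ if $n$ is even. Output number $(q+1)/2$ is a polynomial $p(\zeta)$ within $\varepsilon$ of the median of $\zeta$. Write $p=\sum_jp_j$, with $p_j$ homogeneous of degree $j$.

For $z\in\{-1,1\}^q$ and $\xi\in[-1,1]$, the median of $\xi z$ is exactly $\xi\operatorname{Maj}(z)$. Hence

$$R_z(\xi)=p(\xi z)-\xi\operatorname{Maj}(z)$$

has degree at most $D$ and is bounded by $\varepsilon$ on $[-1,1]$. For $j\ge2$, its coefficient of $\xi^j$ is $p_j(z)$.

Put $\xi_0=6\varepsilon\le1$. Bernstein's growth bound and Cauchy's estimate on the circle $|\xi|=2\xi_0$ give

$$|p_j(z)|\,\xi_0^j\le\varepsilon\,e^{12D\varepsilon}\,2^{-j}\qquad(j\ge2).$$

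Let $d=\lceil18D\varepsilon\rceil\ge1$. Since $e^{12}<2^{18}$, the sum of these bounds over $j>d$ is at most $\varepsilon$. Therefore

$$\Big|\xi_0^{-1}\sum_{j\le d}\xi_0^jp_j(z)-\operatorname{Maj}(z)\Big|\le\frac{2\varepsilon}{\xi_0}=\frac13$$

for every $z$. Paturi's theorem gives $d\ge c_2q\ge c_2n/2$. Combining this with Eq. (D1),

$$(18+c_1^{-1})D\varepsilon\ge18D\varepsilon+1\ge c_2n/2.$$

This is the required bound. ∎

## Appendix E: Bounds for the benchmarks

**Proof of Proposition 1(a).** The upper bound follows from Theorem 1(a) with $n=4$, after enlarging $C$ to cover small $L$. With $u=2(\lambda+\frac54)$, the characteristic equation of Eq. (17) is

$$u^4-4u^3-2\rho^2u^2+4\rho^2u+(r_1^2-r_2^2)^2=0. \tag{E1}$$

For $r_2=0$, it factors as $(u^2-r_1^2)(u^2-4u-r_1^2)=0$, so $\lambda_2=-\frac54+\frac12|r_1|$. An ASN of depth $L$ has degree at most $2^L$, and Bernstein's lower bound completes the proof. ∎

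**Proof of Proposition 1(b).** Write $(r_1,r_2)=\rho(\cos\varphi,\sin\varphi)$. Substituting $u=\rho^2v$ in Eq. (E1) gives

$$\rho^4v^4-4\rho^2v^3-2\rho^2v^2+4v+\cos^22\varphi=0.$$

At $\rho=0$, the root $v=-\frac14\cos^22\varphi$ is simple. By the implicit function theorem and compactness in $\varphi$, there is an $a\in(0,1]$ such that this root is analytic and uniformly bounded for complex $|\rho|\le2a$. The other roots of Eq. (E1) are $4+O(\rho^2)$ and $\pm\rho+O(\rho^2)$. After decreasing $a$ if necessary,

$$\lambda_3=-\tfrac54+\tfrac12\rho^2v=-\tfrac54-\tfrac18\rho^2\cos^22\varphi+O(\rho^4)\qquad(0\le\rho\le a).$$

This agrees with the perturbative expression in Ref. [3].

On $[0,\pi/2]$, the function $\cos^22\varphi$ is not a trigonometric polynomial of degree at most two. We can therefore choose a bounded function $\chi$ that is orthogonal to all such polynomials and satisfies $\int_0^{\pi/2}\chi\cos^22\varphi\,d\varphi=1$. Use a bar to denote integration against $\chi$.

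Let $p$ be a polynomial in $r_1,r_2,\rho$ of degree at most $D$, with $D\ge2$. Its coefficient of $\rho^2$ is a trigonometric polynomial of degree at most two. Hence $\bar p(\rho)$ is a polynomial of degree at most $D$ with no $\rho^2$ term. In contrast, the $\rho^2$ coefficient of $\bar\lambda_3$ is $-1/8$.

Let $\bar\lambda_{3,D}$ be the Taylor polynomial of $\bar\lambda_3$ of degree $D$. By Cauchy's estimate, it differs from $\bar\lambda_3$ by $O(2^{-D})$ on $[0,a]$. The polynomial $Q=\bar\lambda_{3,D}-\bar p$ has $|Q''(0)|=1/4$. Applying Markov's inequality twice gives

$$\max_{[0,a]}|Q|\ge\frac{a^2}{16D^4}.$$

By Markov's inequality again, $|Q|$ is at least half its maximum on a subinterval of length $a/(4D^2)$. That subinterval has measure at least $a^2/(32D^4)$ under $\rho\,d\rho$. Thus

$$\Big(\int_0^aQ^2\rho\,d\rho\Big)^{1/2}\ge c'D^{-6}$$

for a constant $c'>0$.

By the Cauchy–Schwarz inequality in $\varphi$, the same norm of $\bar\lambda_3-\bar p$ is at most $2\|\chi\|_{L^2}$ times the RMSE of $p$ on $[0,2]^2$. The RMSE is therefore at least $c''D^{-6}-O(2^{-D})$, with $c''>0$. This proves the claim for large $D$. The best RMSE is nonincreasing in $D$, so the remaining cases follow after decreasing the constant. ∎

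**Proof of Proposition 2.** We have $|r-a|=r+a-2ra-2\Gamma(r,a)$, where

$$\Gamma(r,a)=\min(r,a)-ra=\sum_{j\ge1}\frac{2\sin(j\pi r)\sin(j\pi a)}{(j\pi)^2}.$$

Adding $1$ and $r$ to the basis can only decrease the error. The averaged error is then the squared Hilbert–Schmidt distance from $2\Gamma$ to a kernel of rank at most $F+2$. The singular values of $2\Gamma$ are $2/(j\pi)^2$. By Schmidt's theorem on best low-rank approximation [14], this squared distance is at least

$$\sum_{j\ge F+3}\frac4{(j\pi)^4}\ge\frac4{3\pi^4(F+3)^3}.$$

This is the stated bound. ∎

# References

[1] G. Cybenko, Math. Control Signals Syst. **2**, 303 (1989).

[2] L. Grubišić, H. Hakula, and M. Laaksonen, *Stochastic collocation method for computing eigenspaces of parameter-dependent operators*, arXiv:1909.11608.

[3] A. Yu. Kharin and K. F. Sheberstov, *Interpretable Activation-Selection Neural Networks for Symbolic Regression of Parameter-Dependent Hamiltonian Eigenvalues*, arXiv:2608.25475.

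[4] K. F. Sheberstov, *Aliphatic Chains as One-Dimensional XY Spin Chains*, arXiv:2512.23759.

[5] K. Yeon, *Deep Univariate Polynomial and Conformal Approximation*, arXiv:2503.00698.

[6] K. Yeon, S. B. Damelin, and M. Werman, *Exponential Convergence of Deep Composite Polynomial Approximation for Cusp-Type Functions*, arXiv:2512.24523.

[7] A. Kratsios, S. Brugiapaglia, B. J. Kim, G. Cousins, and H. Sáez de Ocáriz Borde, *Algorithmic Foundations of Deep Learning: Complexity-Theoretic Rates and a Characterization of Universal Approximation*, arXiv:2606.26705.

[8] A. M. N. Niklasson, Phys. Rev. B **66**, 155115 (2002).

[9] D. E. Muller and F. P. Preparata, J. ACM **22**, 195 (1975).

[10] F. Mazzone, M. Everts, F. Hahn, and A. Peter, *Efficient Ranking, Order Statistics, and Sorting under CKKS*, arXiv:2412.15126.

[11] S. M. Ulam and J. von Neumann, Bull. Am. Math. Soc. **53**, 1120 (1947).

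[12] N. J. Higham, *Functions of Matrices: Theory and Computation* (SIAM, 2008).

[13] J. Chen and E. Chow, *A stable scaling of Newton–Schulz for improving the sign function computation of a Hermitian matrix*, Argonne National Laboratory preprint (2014).

[14] A. Pinkus, *n-Widths in Approximation Theory* (Springer, 1985).

[15] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[16] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[17] S. Bernstein, Acta Math. **37**, 1 (1914).

[18] R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993), Chap. 4.

[19] R. Paturi, in *Proceedings of the 24th ACM Symposium on Theory of Computing* (1992), p. 468.
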